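# Lions' maximal regularity problem: failure at $H^{1/2}$ and the exact thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which time regularity guarantees maximal regularity for non-autonomous forms on four scales: moduli of continuity, Besov spaces, $p$-variation, and logarithmic refinements of $H^{1/2}$. The critical regularity $H^{1/2}$ is not sufficient, even for $u_t=(au_x)_x+f$ with $a$ real, continuous and close to $1$. This answers all three parts of a problem of Arendt, Dier and Fackler negatively. On the positive side, finite $p$-variation with $p<2$ suffices for symmetric forms and for complex elliptic operators. We also show that there is no largest vector space of admissible coefficients.

## 1. Introduction

Let $V\hookrightarrow H$ be a dense embedding of separable complex Hilbert spaces. A *form* is a weakly measurable map $\mathcal A:[0,1]\to\mathcal L(V,V')$ with
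$$\|\mathcal A(t)\|\le M,\qquad \operatorname{Re}\langle\mathcal A(t)v,v\rangle\ge\eta\|v\|_V^2,\qquad \eta>0.$$
We write $A(t)$ for the part of $\mathcal A(t)$ in $H$. By Lions' theorem [L], for $f\in L^2(0,1;V')$ and $u_0\in H$ the problem
$$u'+\mathcal Au=f,\qquad u(0)=u_0$$
has a unique solution in $L^2(0,1;V)\cap H^1(0,1;V')$. The form has *maximal regularity* (MR) if $u'\in L^2(0,1;H)$ whenever $u_0=0$ and $f\in L^2(0,1;H)$. Adding a constant multiple of the identity does not affect MR. Lions' problem asks how much regularity in $t$ guarantees MR.

Besides arbitrary and symmetric forms, we consider three classes.

- *Uniformly Kato:* $\operatorname{dom}A(t)^{1/2}=V$ and $\|A(t)^{1/2}v\|\simeq\|v\|_V$ uniformly in $t$. Symmetric forms have this property.
- *Real scalar:* $\mathcal A=1-\operatorname{div}(a\nabla)$, with $a$ a function bounded between positive constants. Here $\Omega\subset\mathbb R^d$ is any fixed nonempty open set, $H=L^2(\Omega)$, and $V$ is any fixed closed space with $H^1_0(\Omega)\subset V\subset H^1(\Omega)$.
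- *Complex elliptic:* the same with a bounded, uniformly elliptic complex matrix $a$, on $\mathbb R^d$ or on a bounded Lipschitz domain with Dirichlet or Neumann conditions.

In the last two classes, hypotheses are imposed on $t\mapsto a(t,\cdot)\in L^\infty$.

For a bounded function $F$ from $[0,1]$ to a Banach space, put
$$\omega_p(F,h)=\sup_{0<r\le h}\|F(\cdot+r)-F\|_{L^p(0,1-r)},$$
$$E_\gamma(F)=\int_0^1\!\!\int_0^1\frac{\|F(t)-F(s)\|^2}{|t-s|^2}\,\log^\gamma\frac e{|t-s|}\,ds\,dt .$$
For $0<s<1$ and $1\le p,q\le\infty$, we write $F\in B^s_{p,q}$ if $(2^{js}\omega_p(F,2^{-j}))_{j\ge0}\in\ell^q$. Thus $W^{s,p}=B^s_{p,p}$, and $E_0(F)<\infty$ means $F\in H^{1/2}$. A *modulus* is a nondecreasing $\omega:(0,1]\to(0,\infty)$ with $\omega(h)/h$ nonincreasing. We set $\omega(0)=0$.

### Previous results

For arbitrary forms, MR is known under $C^{1/2+\varepsilon}$ regularity (Ouhabaz–Spina [OS]), under a modulus with $\int_0^1\omega(h)h^{-3/2}dh<\infty$ (Haak–Ouhabaz [HO]), and under $H^{1/2+\varepsilon}$ regularity (Dier–Zacher [DZ]). Bounded variation suffices for symmetric forms (Dier [D]) and under a parametrized Kato property that covers elliptic operators (Fackler [F2]). For elliptic operators, Auscher–Egert [AE] require a half time derivative in BMO, uniformly in $x$.

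MR can fail for symmetric $C^{1/2}$ forms (Fackler [F1]) and for symmetric $B^{1/2}_{p,q}$ forms with $q>2$ (Arendt–Dier–Fackler [ADF]). Bechtel–Mooney–Veraar [BMV] gave counterexamples in divergence form. Niebel [N] gave a real scalar $C^{1/2}$ counterexample.

The survey [ADF] identifies $H^{1/2}$ as the critical case. It asks whether $H^{1/2}$ suffices for symmetric, uniformly Kato, or arbitrary forms, and it also leaves the line $W^{1/p,p}$ open. Achache–Ouhabaz [AO] proved MR for uniformly Kato forms that are piecewise $H^{1/2}$, under an additional hypothesis: for each $\varepsilon>0$ there is a finite partition into intervals $J$ with
$$\sup_{t\in J}\int_J\frac{\|\mathcal A(t)-\mathcal A(s)\|^2}{|t-s|}\,ds<\varepsilon .$$

### New results

**Main Theorem.** *A hypothesis in the first column guarantees MR for every form in a given class if and only if the corresponding entry holds.*

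| Hypothesis | Arbitrary, or uniformly Kato | Symmetric, real scalar, or complex elliptic |
|---|---|---|
| modulus $\omega$ | $\int_0^1\omega(h)^2h^{-2}dh<\infty$ | $\int_0^1\omega(h)^2h^{-2}dh<\infty$ |
| $E_\gamma<\infty$, $\gamma\ge0$ | $\gamma\ge1$ | $\gamma\ge1$ |
| finite $p$-variation, $1\le p<\infty$ | never | $p<2$ |
| $B^s_{p,q}$ | (a) or (b) | (a), (b) or (c) |

*The conditions in the last row are*
$$\text{(a) } s>\max\left(\tfrac12,\tfrac1p\right);\qquad \text{(b) } s=\tfrac12,\ p>2,\ q\le2;\qquad \text{(c) } s=\tfrac1p\ge\tfrac12,\ q=1.$$

In particular, the Sobolev range obtained from [DZ] is exactly optimal, already for real scalar equations in one dimension. The table follows from five theorems.

**Theorem A.** *Let $\varepsilon>0$.*

1. *There is a real scalar coefficient $a\in C([0,1];L^\infty)$, smooth for $t<1$ and with $|a-1|\le\varepsilon$, for which MR fails, although $E_\gamma(a)<\infty$ for all $\gamma<1$ and $a\in B^{1/p}_{p,q}$ for all $1<p<\infty$, $q>1$.*
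2. *There are real $a_1,a_2$ with $|a_i|\le\varepsilon$, $E_1(a_1)<\infty$ and $a_2\in W^{1,1}(0,1;L^\infty)$ such that MR fails for $1+a_1+a_2$.*

Part 1 answers the problem of [ADF] and shows that the additional hypothesis in [AO] cannot be dropped. By the table, each of the two conditions in part 2 guarantees MR for real scalar coefficients. So no vector space containing both does, and there is no largest admissible space.

**Theorem B.** *Let $\mathcal A$ be symmetric or complex elliptic. Assume one of the following:*

1. *$\|\mathcal A(t)-\mathcal A(s)\|\le\omega(|\sigma(t)-\sigma(s)|)$, where $\sigma:[0,1]\to[0,1)$ is nondecreasing, possibly discontinuous, and $\omega$ is a modulus with $\int_0^1\omega(h)h^{-3/2}dh<\infty$;*
2. *$\mathcal A\in B^{1/p}_{p,1}$ for some $1<p\le2$.*

*Then $u\in H^1(0,1;H)\cap C([0,1];V)$ for all $f\in L^2(0,1;H)$ and $u_0\in V$. Condition 1 holds if $\mathcal A$ has finite $p$-variation for some $p<2$.*

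**Theorem C.** *Every form with $E_1(\mathcal A)<\infty$, or with $\mathcal A\in B^{1/2}_{p,2}$ for some $p>2$, has MR.*

For uniformly Kato forms, the second case also follows from [AO].

**Theorem D.** *If $\omega$ is a modulus with $\int_0^1\omega(h)^2h^{-2}dh=\infty$, then MR fails for some real scalar $a$ with $\|a(t)-a(s)\|_\infty\le\omega(|t-s|)$.*

**Theorem E.** *There is a uniformly Kato form without MR that belongs to $W^{1,1}$ and to $B^{1/p}_{p,1}$ for all $1<p<\infty$.*

## 2. Two lemmas

Throughout, $t_k=1-4^{-k}$ and $I_k=[t_k,t_{k+1}]$ for $k\ge0$.

**Lemma 1.** *Let $F$ be continuous on $[0,1)$ and $C^1$ on each $I_k$, with $\|F'\|\le4^kd_k$ there. If $(d_k)\in\ell^q$, then $F\in B^{1/p}_{p,q}$ for $1<p<\infty$. If $\gamma\ge0$ and $\sum(1+k)^\gamma d_k^2<\infty$, then $E_\gamma(F)<\infty$.*

*Proof.* Write $F=F(0)+\sum F_k$ with $F_k(t)=\int_0^tF'1_{I_k}$. The difference $F_k(t+h)-F_k(t)$ has norm at most $d_k\min(1,4^kh)$. It vanishes unless $t+h\in(t_k,1]$, a set of measure $4^{-k}$. Hence
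$$4^{j/p}\omega_p(F,4^{-j})\le\sum_k4^{-\nu|j-k|}d_k,\qquad \nu=\min(1/p,1-1/p).$$
Young's convolution inequality gives the first claim. For the second, use also $E_\gamma(F)\le C\sum_j(1+j)^\gamma4^j\omega_2(F,4^{-j})^2$ and $1+j\le(1+k)(1+|j-k|)$. ∎

After a translation, $[-\rho,2\rho]^d\subset\Omega$ for some $\rho=2^{-m}$, $m\ge1$.

**Lemma 2.** *Let $a,u,u_x$ be continuous real functions on $[0,1)\times\mathbb R$, with $\frac12\le a\le2$ and $u-x$ bounded. Suppose that $a=1$ and $u=x$ for $x\notin(0,\rho)$, and that, in distributions,*
$$g:=u_t-(au_x)_x\in L^2((0,1)\times\mathbb R),\qquad u_t\notin L^2((\tfrac34,1)\times(0,\rho)).$$
*Then MR fails on $\Omega$ for the coefficient $a(t,x_1)$.*

*Proof.* Take $\zeta\in C_c^\infty(-\rho,2\rho)$ equal to $1$ near $[0,\rho]$, and $0\ne\xi\in C_c^\infty((0,\rho)^{d-1})$, with $\xi=1$ if $d=1$. Take a smooth $\theta$ with $\theta(0)=0$ and $\theta=1$ on $[\frac34,1]$. Then $v=\theta(t)\zeta(x_1)\xi(x')u(t,x_1)$ satisfies
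$$v_t-\operatorname{div}(a\nabla v)=\theta\zeta\xi g+\theta'\zeta\xi u-\theta\xi(2\zeta'+x_1\zeta'')-\theta\zeta au\,\Delta_{x'}\xi .$$
The right side is in $L^2((0,1)\times\Omega)$. The function $v$ has compact spatial support, vanishes at $t=0$, and lies in $L^2(0,T;V)$ for every $T<1$. By uniqueness it equals Lions' solution on every such $[0,T]$. But $v_t\notin L^2((0,1)\times\Omega)$. ∎

Fix a real $0\ne\Phi\in C_c^\infty(0,\frac34)$ such that $\Phi$, $\phi:=\Phi'$ and $\psi:=\Phi''$ are bounded by $1$. Put $\kappa=\int\phi^2$. For a power of two $N\ge2^m$, let
$$\Phi_N(x)=\sum_{0\le i<\rho N}\Phi(Nx-i),$$
and define $\phi_N,\psi_N$ in the same way. These functions are supported in $(0,\rho)$, and $\partial_x\Phi_N=N\phi_N$, $\partial_x\phi_N=N\psi_N$.

## 3. Proof of Theorem A

We switch on a spatial oscillation of $a$ so slowly that the solution adapts to it. We then switch it off so quickly that the solution stays frozen. Each such cycle increases $\|u_x\|_2$, as in a Riesz product. (Compare the singular parabolic measures of Fabes–Kenig [FK].) Both switches can be spread over many time scales, so they cost little in $H^{1/2}$. Once $u_x$ is large, a tiny pulse in $a$ makes $u_t$ large.

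### Parameters

Let $\varepsilon\le\frac18$, $\varepsilon_n=\varepsilon n^{-1/8}$ and $\delta_n=\varepsilon e^{-\sqrt n}$. Cycle $n\ge1$ uses integers
$$i_n<j_n<k_n<l_n,\qquad i_1=m,\quad k_n=j_n+4n,\quad i_{n+1}=l_n+1.$$
Call the index sets $[i_n,j_n)$ and $[k_n,l_n)$ *ramps*. Each ramp carries weights $e_k\ge0$ with sum $1$. The lengths and weights are chosen at the end.

Put $N_n=2^{j_n+2n}$, $N_0=1$ and $k_0=0$. Then
$$4^{j_n}N_n^{-2}=4^{-k_n}N_n^2=16^{-n},\qquad N_{n-1}/N_n\le16^{-n}.\tag{1}$$

Choose a smooth $\chi_n:[t_{i_n},t_{l_n}]\to[0,1]$, constant near each $t_k$, as follows. It starts at $0$ and increases by $e_k$ on each $I_k$ of the first ramp. It equals $1$ on $[t_{j_n},t_{k_n}]$. It decreases by $e_k$ on each $I_k$ of the second ramp. We can arrange $|\chi_n'|\le2\cdot4^ke_k$ on these $I_k$.

Define diffeomorphisms of $\mathbb R$ by
$$y_n(t,x)=x+\varepsilon_n\chi_n(t)N_n^{-1}\Phi_{N_n}(x),\qquad Y_n(x)=x+\varepsilon_nN_n^{-1}\Phi_{N_n}(x).$$
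Their $x$-derivatives lie in $[\frac78,\frac98]$. Let $U_0(x)=x$, $U_n=U_{n-1}\circ Y_n$ and $W_n=U_n'$. Then
$$0<W_n\le2^n,\qquad |W_n'|\le N_nW_n.\tag{2}$$
The second bound follows by induction, since $|(\log W_n)'|\le\frac98N_{n-1}+\frac17N_n\le N_n$.

The map $Y_n$ preserves each cell $[i/N_n,(i+1)/N_n]\subset[0,\rho]$, and $(Y_n')^2$ has mean $1+\kappa\varepsilon_n^2$ there. By (2), $W_{n-1}$ varies on the cell by a factor at most $e^{N_{n-1}/N_n}$. Since $W_n=(W_{n-1}\circ Y_n)Y_n'$,
$$\int_0^\rho W_n^2\ge e^{-2N_{n-1}/N_n}(1+\kappa\varepsilon_n^2)\int_0^\rho W_{n-1}^2.$$
By (1), there is $c>0$ with
$$\int_0^\rho W_n^2\ge c\exp(cn^{3/4}).\tag{3}$$

### The coefficient and the solution

On $[0,t_m]$ put $a=1$ and $u=x$. Cycle $n$ has three stages. We write $J=au_x$ for the flux. The norms below are space-time $L^2$ norms over the stage in question.

**Stage 1: $t\in[t_{i_n},t_{k_n}]$.** Put
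$$u=U_{n-1}(y_n),\qquad a=1/\partial_xy_n.$$
Then $J=W_{n-1}(y_n)$, and (2) gives
$$|u_t|\le2^n|\chi_n'|/N_n,\qquad |J_x|\le2^nN_{n-1}.$$
On this stage $\int|\chi_n'|^2\le C4^{j_n}$, and its duration is at most $4^{-k_{n-1}}$. So (1) gives $\|u_t\|^2+\|J_x\|^2\le C4^{-n}$.

**Stage 2: $t\in[t_{k_n},t_{l_n}]$.** Put
$$u=U_n,\qquad a=1/\partial_xy_n.$$
Then $u_t=0$ and $|J_x|\le C2^nN_n$. The duration is at most $4^{-k_n}$, so $\|J_x\|^2\le C4^{-n}$.

**Stage 3: $t\in I_{l_n}$.** Let $K=2^{l_n}\ge N_n$ and $\tau=K^2(t-t_{l_n})\in[0,\frac34]$. Put
$$u=U_n+\delta_nK^{-1}\Phi(\tau)W_n\phi_K,\qquad a=\frac{1+\delta_n\phi(\tau)\Phi_K}{1+\delta_n\Phi(\tau)h_n},\qquad h_n=\psi_K+\frac{W_n'}{KW_n}\phi_K.$$
By (2), $|h_n|\le2$. Hence $|a-1|\le4\delta_n$ and $|a_t|\le C\delta_n4^{l_n}$. Differentiation gives
$$u_x=W_n(1+\delta_n\Phi(\tau)h_n),\qquad J=W_n(1+\delta_n\phi(\tau)\Phi_K),\qquad u_t=\delta_nK\phi(\tau)W_n\phi_K.$$
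Consequently
$$u_t-J_x=-W_n'\,(1+\delta_n\phi(\tau)\Phi_K),$$
and $\|u_t-J_x\|^2\le C4^{-n}$ as in Stage 2. On the other hand, $W_n$ varies by a factor at most $e$ on cells of length $1/K$. By (3),
$$\|u_t\|^2=\kappa\delta_n^2\int W_n^2\phi_K^2\ge e^{-2}\kappa^2\delta_n^2\int_0^\rho W_n^2\longrightarrow\infty.$$

The stages join smoothly, and $u-x$ is bounded. In cycle $n$ we have $|a-1|\le4\varepsilon_n$, so $a$ extends continuously by $a(1)=1$. Summing over $n$ gives $u_t-(au_x)_x\in L^2$, while $u_t\notin L^2$. By Lemma 2, MR fails for every choice of ramps and weights.

Lemma 1 applies to $a$ with $d_k=Ce_k$ on the ramps, $d_{l_n}=C\delta_n$, and $d_k=0$ otherwise.

### Choice of ramps

For part 1, give both ramps of cycle $n$ the length $L_n=\lceil e^{\sqrt n}\rceil$ and the weights $e_k=1/L_n$. The cycle contains at most $CL_n$ indices. They satisfy $d_k\le C/L_n$ and $k\le CnL_n$. For $1<q<\infty$ and $0\le\gamma<1$,
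$$\sum_k d_k^q\le C\sum_nL_n^{1-q}<\infty,\qquad \sum_k(1+k)^\gamma d_k^2\le C\sum_nn^\gamma L_n^{\gamma-1}<\infty .$$
Lemma 1 gives the asserted regularity.

For part 2, make each ramp of cycle $n$ so long that $S:=\sum_{k\in\text{ramp}}1/k\ge n^2$, and put $e_k=1/(Sk)$. Then $\sum_{k\in\text{ramp}}ke_k^2=1/S\le n^{-2}$. Let $a_2=a-1$ during the third stages and $a_2=0$ elsewhere, and let $a_1=a-1-a_2$. Lemma 1 gives $E_1(a_1)<\infty$, and $\int\|\partial_ta_2\|_\infty\,dt\le C\sum\delta_n<\infty$.

Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

## 4. Proof of Theorem B

For a step function $b$ with values $b_1,\dots,b_r$ on consecutive intervals, put $|b|_2=(\sum\|b_i\|^2)^{1/2}$. We write $F\in U^2$ if $F=\sum_nb^n$ almost everywhere, for step functions with $\sum|b^n|_2<\infty$. This is the atomic space of Koch and Tataru; see [HHK]. As in Young integration, we pair it with the $2$-variation of the solution.

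**Proposition 3.** *Let $\mathcal S\in U^2$ be a symmetric form. Let $G:[0,1]\to\mathcal L(H)$ be bounded and strongly measurable, with $\operatorname{Re}(G(t)x,x)\ge c\|x\|^2$ for some $c>0$. For $f\in L^2(0,1;H)$ and $u_0\in V$, there is $u\in H^1(0,1;H)\cap C([0,1];V)$ with*
$$\mathcal Su\in L^2(0,1;H),\qquad u'+G\mathcal Su=f,\qquad u(0)=u_0.$$

*Proof.* Taking symmetric parts, we may assume that all $b^n$ are symmetric. Write $b[v]=\langle bv,v\rangle$.

**Step 1: the $2$-variation.** First suppose that, on an interval $J=[\alpha,\beta]$, the form is a finite sum $\mathcal S=\mathcal S_0+\sum b^n$ with $\mathcal S_0$ constant and $\sum|b^n|_2\le\delta$. Let $u\in H^1(J;H)\cap L^2(J;V)$ with $g:=\mathcal Su\in L^2(J;H)$.

By the standard theory for a self-adjoint operator, $u\in C(J;V)$, and $\frac d{dt}\mathcal S[u]=2\operatorname{Re}(g,u')$ on each interval of constancy. Put
$$P=\sup_J\|u\|_V,\qquad Q^2=\sup_{\text{partitions}}\sum_j\|u(s_{j+1})-u(s_j)\|_V^2 .$$
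For a symmetric step function $b$ and an interval $K\subset J$, define
$$R_b(K)=\sum_i\big(b_i[u(\beta_i)]-b_i[u(\alpha_i)]\big),$$
where $[\alpha_i,\beta_i]$ are the nondegenerate intersections of $K$ with the intervals of $b$. This is unchanged by refinement and is linear in $b$. We have
$$R_{\mathcal S}(K)=2\operatorname{Re}\int_K(g,u'),\qquad |R_b(K)|\le2PQ|b|_2.\tag{4}$$

Let $K_j$ be nonoverlapping intervals, and let $r_j$ be an endpoint of $K_j$ that is not a partition point of $b$. Then
$$\sum_j|R_{b-b(r_j)}(K_j)|\le6PQ|b|_2.\tag{5}$$
Indeed, the $j$th term vanishes unless $K_j$ has a partition point of $b$ in its interior. Each interval of $b$ overlaps at most two such $K_j$. Summing over these $j$ only, Cauchy–Schwarz bounds each of $\sum|R_b(K_j)|$ and $\sum|R_{b(r_j)}(K_j)|$ by $2\sqrt2PQ|b|_2$.

Now take any partition of $J$. In each of its intervals $[s,t]$ choose an interior point $r$, not a partition point of any $b^n$, such that
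$$g(r)=\mathcal S(r)u(r)\in H,\qquad (t-s)\|g(r)\|^2\le\int_s^t\|g\|^2.$$
Expanding the quadratic form and using (4) gives
$$\mathcal S(r)[u(t)-u(r)]=2\operatorname{Re}\int_r^t(g-g(r),u')-R_{\mathcal S-\mathcal S(r)}([r,t]),$$
$$\mathcal S(r)[u(s)-u(r)]=-2\operatorname{Re}\int_s^r(g-g(r),u')+R_{\mathcal S-\mathcal S(r)}([s,r]).$$
The left sides add up to at least $\frac\eta2\|u(t)-u(s)\|_V^2$. Sum over the partition and apply (5) to each $b^n$. This yields
$$\tfrac\eta2Q^2\le4\|g\|_{L^2(H)}\|u'\|_{L^2(H)}+12\delta PQ.\tag{6}$$
On an interval of constancy the $R$-terms vanish. The same computation therefore shows that $Q$ is finite there, and hence on $J$.

**Step 2: the a priori estimate.** Suppose also that $u'+Gg=f$ and $\delta\le\eta/2$. By (4),
$$\mathcal S_0[u(t)]-\mathcal S_0[u(\alpha)]\le2\operatorname{Re}\int_\alpha^t(g,f-Gg)+2\delta PQ.$$
Since $\mathcal S_0$ is coercive with constant $\eta/2$, this bounds $P^2+\|g\|^2+\|u'\|^2$ by $C(\|u(\alpha)\|_V^2+\|f\|^2+\delta PQ)$. Combine this with (6). If $\delta$ is small, depending only on $\eta,M,c$ and $\sup\|G\|$, we obtain
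$$P^2+Q^2+\|g\|_{L^2(H)}^2+\|u'\|_{L^2(H)}^2\le C\big(\|u(\alpha)\|_V^2+\|f\|_{L^2(H)}^2\big).\tag{7}$$

**Step 3: approximation.** For constant $\mathcal S$, apply (7) to $(1-\lambda)I+\lambda G$, $0\le\lambda\le1$. The method of continuity, starting from the self-adjoint autonomous problem, gives existence; compare [ADLO]. Concatenation gives existence for step forms.

In general, let $\mathcal S^n$ be the partial sums of the series for $\mathcal S$. Choose $n_0$ with $\sum_{n>n_0}|b^n|_2\le\delta$, for a sufficiently small $\delta$. For $n\ge n_0$, the $\mathcal S^n$ are forms with constants $\eta/2$ and $2M$. Let $u_n$ be the corresponding solutions.

Apply (7) successively on the finitely many intervals where $\mathcal S^{n_0}$ is constant. This bounds $u_n$ in $H^1(H)\cap L^\infty(V)$, bounds its $2$-variation in $V$, and bounds $\mathcal S^nu_n$ in $L^2(H)$, all uniformly in $n$. Since $\mathcal S^n\to\mathcal S$ uniformly outside a null set, a weak limit $u$ solves the problem.

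Along the subsequence, $u_n(t)\rightharpoonup u(t)$ in $V$ for every $t$. So $u$ has finite $2$-variation in $V$, and hence has one-sided limits in $V$. Being continuous in $H$, it is continuous in $V$. ∎

### Both hypotheses imply $U^2$

Under condition 1, partition $[0,1]$ into the intervals $\sigma^{-1}([j2^{-n},(j+1)2^{-n}))$. Freeze $\mathcal A$ at one point of each nonempty interval. The resulting step functions $\mathcal A_n$ converge uniformly to $\mathcal A$, and
$$|\mathcal A_{n+1}-\mathcal A_n|_2\le2^{(n+1)/2}\omega(2^{-n}),$$
which is summable. If $\mathcal A$ has finite $p$-variation with $p<2$, let $\sigma(t)$ be a small multiple of the $p$th power of its $p$-variation on $[0,t]$. By superadditivity, condition 1 holds with $\omega(h)=Ch^{1/p}$.

Under condition 2, let $\mathcal A_n$ be the average of $\mathcal A$ over dyadic intervals $I$ of length $2^{-n}$. Then $\mathcal A_n\to\mathcal A$ weakly almost everywhere. By $p\le2$ and Jensen's inequality,
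$$|\mathcal A_{n+1}-\mathcal A_n|_2^p\le C4^n\sum_I\iint_{I\times I}\|\mathcal A(t)-\mathcal A(s)\|^p\,ds\,dt\le C2^n\omega_p(\mathcal A,2^{-n})^p.$$
Again $\mathcal A\in U^2$. Proposition 3 with $G=I$ proves the symmetric case.

### Complex elliptic operators

We use the solution of the Kato problem [AHLMT, AT]: $Z=A^{1/2}$ and $Z^*=(A^*)^{1/2}$ are isomorphisms $V\to H$, with bounds depending only on the domain and the ellipticity constants. In particular, $\langle\mathcal Av,w\rangle=(Zv,Z^*w)$ on $V\times V$.

As in [F2], we use analyticity. The map
$$a\mapsto Z^{-1}=\frac1\pi\int_0^\infty\lambda^{-1/2}(\lambda+A)^{-1}d\lambda$$
is holomorphic from the open set of elliptic matrices in $L^\infty$ into $\mathcal L(H)$. It is locally bounded into $\mathcal L(H,V)$, hence holomorphic into that space. By Cauchy's estimate it is Lipschitz on each convex set of matrices with fixed ellipticity bounds. The same then holds for $a\mapsto Z\in\mathcal L(V,H)$, and for the adjoints. Put
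$$\langle\mathcal S(t)v,w\rangle=(Z(t)v,Z(t)w),\qquad G(t)=Z(t)(Z(t)^*)^{-1}.$$
Then $\mathcal S$ is a symmetric form with $\|\mathcal S(t)-\mathcal S(s)\|\le C\|a(t)-a(s)\|_\infty$. It inherits condition 1 or 2, so $\mathcal S\in U^2$.

The function $G$ is bounded. It is measurable because it depends continuously on $a$, which is almost everywhere a uniform limit of step functions. For $x=Z^*y$,
$$\operatorname{Re}(Gx,x)=\operatorname{Re}\langle\mathcal Ay,y\rangle\ge c\|x\|^2.$$
Finally, if $\mathcal Sv\in H$, then $Zv\in\operatorname{dom}Z^*=V$ and $\mathcal Sv=Z^*Zv$. Hence $Av=Z^2v=G\mathcal Sv$. The function given by Proposition 3 is therefore Lions' solution. ∎

## 5. Proof of Theorem C

The reduction to a commutator estimate is due to [DZ]; see also [AE]. We prove that estimate at the endpoints and include a short proof of the reduction. We may assume $p<\infty$.

Let $\varphi(t)=\operatorname{dist}(t,2\mathbb Z)$. Let $0\le\theta\le1$ be a Lipschitz cutoff, equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Extend $\mathcal A$ to a form on $\mathbb R$ by $\theta\,(\mathcal A\circ\varphi)+(1-\theta)\mathcal B$, where $\mathcal B:V\to V'$ is the Riesz map. Put $\Delta(t,s)=\|\mathcal A(t)-\mathcal A(s)\|$. For $|t-s|\le1$,
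$$\Delta(t,s)\le1_{[-2,3]^2}(t,s)\big(\|\mathcal A(\varphi(t))-\mathcal A(\varphi(s))\|+C|t-s|\big).\tag{8}$$
Note that $\varphi$ is $1$-Lipschitz and is an isometry between consecutive integers.

For Hilbert-valued $v$ write
$$[v]^2=\iint\frac{\|v(t)-v(s)\|^2}{|t-s|^2}\,ds\,dt=2\pi\int|\xi|\,\|\hat v(\xi)\|^2d\xi .$$

**Lemma 4.** *For every $\varepsilon>0$ and $v\in H^{1/2}(\mathbb R;V)$,*
$$\Gamma(v)^2:=\iint\frac{\Delta(t,s)^2\|v(t)\|_V^2}{|t-s|^2}\,ds\,dt\le\varepsilon[v]_V^2+C_\varepsilon\|v\|_{L^2(V)}^2 .$$

*Proof.* Replacing $v$ by $\|v\|_V$, we may assume that $v$ is scalar. Let $\Gamma_k$ be the part of the integral over $\Sigma_k=\{2^{-k-1}<|t-s|\le2^{-k}\}$. The region $|t-s|>2^{-K}$ contributes at most $C2^K\|v\|_2^2$. So it suffices to show that
$$\sum_{k\ge K}\Gamma_k\le o(1)\|v\|_{H^{1/2}}^2\qquad(K\to\infty).$$

In the Besov case let $2/p+2/r=1$. Hölder's inequality and (8) give
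$$\Gamma_k\le C2^k\big(\omega_p(\mathcal A,2^{-k})+2^{-k}\big)^2\|v\|_r^2.$$
The coefficients are summable, and $H^{1/2}\subset L^r$.

In the logarithmic case put $\mu_k=\iint_{\Sigma_k}\Delta^2|t-s|^{-2}$. By (8), $\sum(1+k)\mu_k<\infty$. Split $v=v_k+v^k$ into frequencies $|\xi|\le2^k$ and $|\xi|>2^k$. Cauchy–Schwarz and the embedding $\dot H^{1/4}\subset L^4$ give
$$\|v_k\|_\infty^2\le C(1+k)\|v\|_{H^{1/2}}^2,$$
$$\sum_k2^{k/2}\|v^k\|_4^2\le C\sum_k2^{k/2}\int_{|\xi|>2^k}|\xi|^{1/2}|\hat v|^2\le C[v]^2 .$$
Since $\Delta$ is bounded, Cauchy–Schwarz also gives
$$\Gamma_k\le2\mu_k\|v_k\|_\infty^2+C\mu_k^{1/2}2^{k/2}\|v^k\|_4^2.$$
Summing over $k\ge K$ proves the claim. ∎

Extend $f\in L^2(0,1;H)$ by zero. Let $u$ be the Galerkin solution on $\mathbb R$ in a finite-dimensional subspace of $V$, with $u=0$ for $t\le0$. Then $\|u\|_{L^2(V)}\le C\|f\|$, and $u\in H^1(\mathbb R;V)$. Unmarked norms are those of $L^2(\mathbb R;H)$. All constants below are independent of the subspace.

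With $D_hu=u(\cdot+h)-u$, we have
$$D_h(\mathcal Au)=\mathcal A(\cdot+h)D_hu+(D_h\mathcal A)u.$$
Test the differenced equation with $D_hu$, take real parts, and integrate against $dt\,dh/h^2$. The time derivative contributes zero, and Plancherel's theorem gives
$$\eta[u]_V^2\le2\pi\|f\|\|u'\|+\Gamma(u)[u]_V.$$
By Lemma 4, $[u]_V^2+\Gamma(u)^2\le C(\|f\|\|u'\|+\|f\|^2)$.

Next test the equation with $u'$ and use $[\mathcal Au]_{V'}\le M[u]_V+\Gamma(u)$:
$$\|u'\|^2\le\|f\|\|u'\|+\tfrac1{2\pi}[\mathcal Au]_{V'}[u]_V\le C(\|f\|\|u'\|+\|f\|^2).$$
Thus $\|u'\|\le C\|f\|$. Along increasing subspaces with dense union, the Galerkin solutions converge weakly to Lions' solution, which inherits this bound. ∎

## 6. Proof of Theorem D

As in [N], we superpose lacunary modes with parabolic scaling. Here we construct an exact solution and adapt the amplitudes to $\omega$.

Put $c_j=\min(1,2^j\omega(4^{-j}))$ for $j\ge0$. Then $\sum c_j^2=\infty$ and $c_j\le2^{|j-k|}c_k$. Let
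$$S=\{j:\ c_i\le2^{|i-j|/2}c_j\ \text{ for all }i\}.$$
For each $i$, the sequence $j\mapsto c_j2^{-|i-j|/2}$ attains its maximum. By the triangle inequality, a maximizer lies in $S$. Thus $c_i^2\le\sum_{j\in S}2^{-|i-j|}c_j^2$, and so
$$\sum_{j\in S}c_j^2=\infty.\tag{9}$$
If $j_0$ is the first element of $S$ with $j_0\ge k$, then
$$\sum_{j\in S,\,j\ge k}2^{k-j}c_j\le2^{k-j_0}c_{j_0}\sum_{r\ge0}2^{-r/2}\le4c_k.$$
The same argument applies to the left of $k$. Hence
$$\sum_{j\in S}2^{-|j-k|}c_j\le8c_k.\tag{10}$$

With sums over $j\in S$, $j\ge m$, define
$$u=x+\varepsilon\sum4^{-j}c_j\sin(2\pi4^jt)\,\phi_{2^j}(x),\qquad J=1+2\pi\varepsilon\sum2^{-j}c_j\cos(2\pi4^jt)\,\Phi_{2^j}(x).$$
Then $u_t=J_x$ in distributions. The series for $u_x$ and $J$ converge uniformly, and both functions lie within $2\pi\varepsilon$ of $1$.

If $4^{-k-1}<|t-s|\le4^{-k}$, then by (10) their increments between times $s$ and $t$ are at most
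$$C\varepsilon\sum2^{-j}c_j\min(1,4^{j-k})=C\varepsilon2^{-k}\sum2^{-|j-k|}c_j\le C'\varepsilon\,\omega(|t-s|).$$
For small $\varepsilon$, the coefficient $a=J/u_x$ therefore has modulus $\omega$, and $u_t=(au_x)_x$.

The function $u$ has period $\frac14$ in time. If $u_t$ were in $L^2((\frac34,1)\times(0,\rho))$, Bessel's inequality would give $\sum c_j^2\|\phi_{2^j}\|_2^2<\infty$. This contradicts (9), since $\|\phi_{2^j}\|_2^2=\rho\kappa$. Lemma 2 completes the proof. ∎

## 7. Proof of Theorem E

We iterate the unboundedness of triangular truncation, which also underlies McIntosh's counterexample to the Kato property [Mc]. On a sequence space, let $P_k$ be the $k$th coordinate projection, $P_{<k}=\sum_{j<k}P_j$, and
$$Tb=\sum_kP_k\,b\,P_{<k}.$$

**Lemma 5.** *For $n\ge1$ and $\varepsilon>0$ there are $N$, a unit vector $x\in\mathbb C^N$, and operators $b_1,\dots,b_N:\mathbb C^N\to(\mathbb C^n)^N$ such that, with $b_0=b_{N+1}=0$,*
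$$\sum_{k=0}^N\|b_{k+1}-b_k\|\le\varepsilon,\qquad \|Tb_k\|\le1+\varepsilon,\qquad \sum_k\|P_k(Tb_k)x\|^2\ge n.$$

*Proof.* Let $\delta=\varepsilon/3$. The $N\times N$ matrix $(1/(i-j))_{i\ne j}$ has norm at most $\pi$, by Hilbert's inequality. Testing on constant vectors shows that its truncation has norm at least $\log N-1$. For large $N$, a multiple $c$ of this matrix therefore satisfies $\|c\|\le\delta$ and $\|Tc\|=1$. Choose a unit vector $y$ with $\|(Tc)y\|=1$. For $n=1$, take $b_k=c$ and $x=y$.

Suppose that $N',x',b_j'$ work for $n$ with parameter $\delta/N$. Order the pairs $(i,j)\in\{1,\dots,N\}\times\{1,\dots,N'\}$ lexicographically, and put
$$x=y\otimes x',\qquad b_{(i,j)}z=\big((c\otimes I)z,\ (P_i\otimes b_j')z\big).$$
The total variation is at most $2\delta+N\cdot\delta/N=\varepsilon$. The truncation is
$$(Tb_{(i,j)})z=\big((Tc\otimes I)z,\ (P_i\otimes Tb_j')z\big).$$
Write $z'=(P_i\otimes I)z$. Since $\|(Tc)P_i\|\le\|c\|\le\delta$,
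$$\|(Tb_{(i,j)})z\|\le\delta\|z\|+\big(\|z-z'\|^2+(1+\delta)^2\|z'\|^2\big)^{1/2}\le(1+2\delta)\|z\|.$$
In the last sum of the lemma, the first component contributes $\|(Tc)y\|^2=1$. The second contributes at least $\sum_i|y_i|^2n=n$. This completes the induction. ∎

Apply the lemma with $n=4^r$ and $\varepsilon=2^{-r-1}$ for $r\ge1$. Place the index sets consecutively, extend each operator by zero outside its block, and weight the $r$th vector by $2^{-r}$. With $H_1=\ell^2(\mathbb N)$ and $H_2=\ell^2(\mathbb N;\ell^2)$, this gives $x\in H_1$ and $b_k:H_1\to H_2$ such that $b_0=0$ and
$$\sum_k\|b_{k+1}-b_k\|\le\tfrac12,\qquad \|Tb_k\|\le2,\qquad \|z_k\|\to\infty,$$
where
$$z_k:=-\sum_{j\le k}P_jb_jP_{<j}x.$$
Choose an infinite set $\Lambda\subset\mathbb N$ with $\sum_{k\in\Lambda}\|z_k\|^{-1}\le\frac14$.

**The form.** Let $H=H_1\oplus H_2\oplus H_3$, where $H_3=\ell^2(\mathbb N)$ has basis $(\mathbf e_k)$. Let $D=\sum2^kP_k$ on each summand, and let $V=\operatorname{dom}D$ with norm $\|Dv\|$.

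Let $b(t)$ be affine on each $I_k$, with $b(t_k)=b_k$. For $t\in I_k$ with $k\in\Lambda$, put $\tau=4^k(t-t_k)$ and define $e(t):H_2\to H_3$ by
$$e(t)z=-(\Phi(\tau)+\phi(\tau))\frac{(z,z_k)}{\|z_k\|^2}\,\mathbf e_k.$$
Put $e(t)=0$ otherwise. Regard $b$ and $e$ as operators on $H$ that vanish on the other summands. Then $\|b+e\|\le\frac12$, so
$$\mathcal A(t)=D\,(1+b(t)+e(t))\,D$$
is a form. On $I_k$,
$$\|\mathcal A'\|\le C4^k\big(\|b_{k+1}-b_k\|+1_\Lambda(k)\|z_k\|^{-1}\big).$$
The bracket is summable in $k$. Hence $\mathcal A\in W^{1,1}$, and Lemma 1 gives $\mathcal A\in B^{1/p}_{p,1}$.

**The Kato property.** Fix $t$ and put $l=Tb(t)$, $r=b(t)-l$. Both are bounded uniformly in $t$. Since $rl=re=0$,
$$1+b+e=(1+r)(1+l+e).$$
We have $P_jrP_k=0$ for $j>k$, and $P_j(l+e)P_k=0$ for $j<k$. Summing over diagonals shows that $DrD^{-1}$ and $D^{-1}(l+e)D$ are uniformly bounded on $H$.

As $r$ and $l+e$ are nilpotent, both $1+r$ and $Y=D^{-1}(1+l+e)D$ are automorphisms of $H$ and of $V$, with uniform bounds. From $\mathcal A=D(1+r)DY$ we get $\operatorname{dom}A=Y^{-1}\operatorname{dom}D^2$, with uniformly equivalent norms.

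For an invertible maximal accretive operator, $\operatorname{dom}A^{1/2}=[H,\operatorname{dom}A]_{1/2}$ with universal constants [Lu, Chapter 4]. Thus $\operatorname{dom}A^{1/2}=Y^{-1}V=V$, uniformly in $t$.

**Failure of MR.** Let $w_1$ be affine on each $I_k$ with $w_1(t_k)=P_{<k}x$, and put $g=bw_1$. On $I_k$,
$$\|w_1'\|+\|g'\|\le C4^kd_k,\qquad d_k=\|P_kx\|+\|b_{k+1}-b_k\|,$$
where $P_0=0$. Note that $(d_k)\in\ell^2$. Define $w_2$ by
$$P_jw_2(t)=-P_jg(\min(t,t_j)).$$
Let $w_3=\Phi(\tau)\mathbf e_k$ on $I_k$ for $k\in\Lambda$, and $w_3=0$ otherwise. The function $u=D^{-1}(w_1,w_2,w_3)$ is locally Lipschitz from $[0,1)$ to $V$, vanishes at $0$, and satisfies
$$u'+\mathcal Au=\big(D^{-1}w_1'+Dw_1,\ \ D^{-1}w_2'+D(w_2+g),\ \ D^{-1}w_3'+D(w_3+ew_2)\big).$$

For $t\in I_k$, the first $k$ coordinates of $w_2(t)$ form $z_k$. So $(w_2,z_k)=\|z_k\|^2$, and the third component vanishes.

On $I_k$, the derivatives $w_1'$ and $w_2'$ involve only coordinates $j\ge k$. Hence $\|D^{-1}w_1'\|+\|D^{-1}w_2'\|\le C2^kd_k$ there, which is square integrable over $(0,1)$. Finally, $P_jw_1$ and $P_j(w_2+g)$ vanish for $t\le t_j$, so
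$$\|P_jDw_1\|_{L^2}+\|P_jD(w_2+g)\|_{L^2}\le C2^j\sum_{k\ge j}d_k\|1_{(t_k,1)}\|_{L^2}=C\sum_{k\ge j}2^{j-k}d_k.$$
This is square summable in $j$.

Thus $u'+\mathcal Au\in L^2(0,1;H)$. By uniqueness on each $[0,T]$ with $T<1$, the function $u$ is Lions' solution. But $\int_{I_k}\|D^{-1}w_3'\|^2dt=\kappa$ for every $k\in\Lambda$, so $u'\notin L^2(0,1;H)$. ∎

## 8. Proof of the Main Theorem

Real scalar counterexamples serve for all five classes.

*Moduli.* If $\int_0^1\omega^2h^{-2}dh<\infty$, then $\mathcal A\in B^{1/2}_{\infty,2}$ and Theorem C applies. Otherwise use Theorem D.

*Logarithmic scale.* Use Theorem C for $\gamma\ge1$ and Theorem A for $\gamma<1$.

*Variation.* Theorem E gives the entry "never". For the other classes, use Theorem B if $p<2$, and Theorem D with $\omega(h)=h^{1/2}$ if $p\ge2$.

*Besov scale.* Under (a), we have $\omega_2(\mathcal A,h)^2\le Ch^{1+\varepsilon}$ for some $\varepsilon>0$. This follows from $\omega_2\le\omega_p$ if $p\ge2$, and from $\omega_2^2\le(2M)^{2-p}\omega_p^p$ if $p<2$. So $E_1(\mathcal A)<\infty$, and Theorem C covers both (a) and (b). Theorems B and E settle case (c).

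Every other triple $(s,p,q)$ falls under one of the following cases.

- If $s<\frac12$, or $s=\frac12$ and $q>2$, use Theorem D with $\omega(h)=(h/\log(e/h))^{1/2}$.
- If $s=1/p$ and $q>1$, use Theorem A.
- If $s<1/p$, choose $p_1>p$ with $s<1/p_1$. The coefficient of Theorem A satisfies $\omega_p(a,h)\le\omega_{p_1}(a,h)\le Ch^{1/p_1}$, so it lies in $B^s_{p,q}$. ∎
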